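# Long-distance properties of the massive frozen U(1) Higgs model in 1+1 dimensions: the critical $N$ at unit vortex fugacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the frozen U(1) Higgs model with a gauge-field mass term, proposed by Yamamoto as the effective theory of the $N$-component axially gauged four-Fermi model with anomaly parameter $b$. His small-fugacity analysis suggested a Kosterlitz–Thouless transition near $N_0=8(1+b)/b$. We treat the lattice model with vortices at their full weight. We prove that the transition exists for every $b>0$ and every gauge coupling, and that it lies strictly above $N_0$. The relative shift vanishes faster than any power of $b$. For gauge couplings up to $0.4$ in lattice units we determine its exact asymptotics as $b\to0$, including the prefactor. The shift is caused by tightly bound vortex pairs and is exponentially larger than the weight of a single vortex.

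## 1 Introduction

In the $1/N$ expansion, the chiral four-Fermi model coupled to an axial gauge field shows a dynamical Higgs phenomenon [1]. Yamamoto [2] asked whether vortices in the phase $\chi$ of the order parameter change this picture. He derived the euclidean effective lagrangian
$$
\mathcal L=\frac\beta4F^2+\frac\kappa2(\partial\chi-A)^2+\frac\mu2A^2,\qquad
\kappa=\frac N{4\pi},\quad \mu=b\kappa,\quad \beta=\frac N{4e^2},\tag{1.1}
$$
where $b\ge0$ depends on the regularization of the fermion loop. He then multiplied the weight of a vortex of charge $q$ by $y^{q^2}$ and solved recursion equations valid for $y\ll1$. For $b=0$ vortices were always relevant. For $b>0$ the flows showed a Kosterlitz–Thouless (KT) transition [3] near
$$
N_0=\frac{8(1+b)}b .\tag{1.2}
$$
The model (1.1) itself has $y=1$. There the transition remained a conjecture, supported by an argument that drops the short-ranged part of the vortex interaction.

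Much has since been learned about related systems. Coupled massless and massive sine-Gordon (s-G) fields have been treated by approximate renormalization-group methods [4]. The rigorous construction of the KT phase by Fröhlich and Spencer [5] was extended by Marchetti and Klein [6] to every stiffness above $2/\pi$ at small activity. Falco [7] constructed the critical line of the ordinary Coulomb gas at small activity.

For discrete Gaussian models with a large finite range, Bauerschmidt, Park and Rodriguez [8] established the massless phase close to its naive threshold. A recent OpenAI preprint [9] treats a general family of finite-range models. It proves the Nelson–Kosterlitz rule [10] that the stiffness is zero or at least $2/\pi$, with equality at the transition. It also shows that the ratio of the true threshold to the naive one tends to one as the range grows. These theorems do not cover (1.1), whose dual has infinite range, and [8,9] do not give the asymptotics of the displacement of the threshold.

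In this article we determine that displacement for (1.1) on the unit square lattice, regarding $N$ as a positive real parameter. The phases are distinguished by the strength of the logarithmic force between weak external vortex sources. Its upper and lower long-distance limits $K_\pm$ are defined in (2.4). The value $K_+=0$ means perfect screening, whereas $K_->0$ signals a massless mode. We put
$$
N_c=\sup\{N:K_+=0\}.
$$
Let $\Delta\ge0$ be the lattice Laplacian and $G_m=(\Delta+m^2)^{-1}$. On the infinite lattice define
$$
M^2=\frac{(1+b)e^2}\pi,\qquad G=G_M(0),\qquad g=1-M^2G,
$$
$$
w_1=\exp\Big(-\frac{4\pi G}b\Big),\qquad w_2=\exp\Big(-2\pi-\frac{2\pi g}b\Big).\tag{1.3}
$$
At $N=N_0$, $w_1$ is the weight given to one vortex by the massive field, and $w_2$ is the weight of a nearest-neighbour vortex–antivortex pair. We call such a pair a dipole.

**Theorem.**

*(i) For all $b>0$ and $e>0$ one has $N_0<N_c<\infty$, and $K_+=0$ for all $N<N_c$.*

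*(ii) Fix $e>0$ and $0<\epsilon<1$. For sufficiently small $b$,*
$$
(1-\epsilon)16\pi w_2\ \le\ \frac{N_c}{N_0}-1\ \le\ (1+\epsilon)16\pi w_2+w_1^{1-\epsilon}.\tag{1.4}
$$
*If $N/N_0-1$ is at least the right-hand side, then $K_-\ge2/\pi-\epsilon$.*

*(iii) Suppose that $(2+M^2)G>1$ at $b=0$, which holds for $0<e\le0.4$. Then, as $b\to0$,*
$$
N_c=\frac{8(1+b)}b\left[1+\big(16\pi+o(1)\big)\exp\Big(-2\pi-\frac{2\pi g}b\Big)\right].\tag{1.5}
$$

Eq. (1.5) has a simple interpretation in the dielectric picture of [3,10]: the dipoles lower the stiffness by $32w_2$, and the transition occurs when the remainder equals $2/\pi$. The difficulty is to control all length scales when the stiffness exceeds $2/\pi$ by only a small fraction of $w_2$.

In sect. 2 we perform the dual transformation. Sect. 3 gives the lower bounds on $N_c$. In sect. 4 we obtain the upper bound from a random process of growing and merging discs, whose densities are bounded by closed recursion equations. Sect. 5 completes the proof and discusses its scope. Two technical estimates are given in the appendices.

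## 2 Effective action and dual transformation

On an $L\times L$ torus we use the Villain form of (1.1),
$$
S=\frac\beta2\sum_{\rm plaq.}(dA)^2+\frac\kappa2\sum_{\rm bonds}(d\chi+t-2\pi n-A)^2+\frac\mu2\sum_{\rm bonds}A^2 .\tag{2.1}
$$
Here $\chi$ is an angle, $A$ is real and $n$ is an integer. As a boundary condition, the constant twist $t\in[0,2\pi/L)^2$ is integrated over. Then $d\chi+t-2\pi n$ runs uniformly over all one-forms whose curl is $2\pi q$, with $q$ integer valued.

We integrate over $A$ and over the curl-free part of this form. The transverse part is left with the kernel $\kappa(\mu+\beta\Delta)/(\kappa+\mu+\beta\Delta)$. The vortices therefore form a neutral gas with weight $\exp(-2\pi^2q\cdot\mathcal Dq)$, where
$$
\mathcal D=\frac{\kappa_0}\Delta+\kappa_1G_M,\qquad
\mathcal D^{-1}=\frac\Delta\kappa+\frac\Delta{\mu+\beta\Delta},\qquad
\kappa_0=\frac{\kappa\mu}{\kappa+\mu}=\frac2\pi\frac N{N_0},\quad\kappa_1=\frac{\kappa_0}b .\tag{2.2}
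$$

Let $Z(J)$ be the partition function with $q$ replaced by $q+J$, for a real neutral source $J$. Poisson summation gives $Z(J)/Z(0)=\langle e^{2\pi ih\cdot J}\rangle$. The field $h$ is integer valued, is defined modulo constants, and has weight $\exp(-\frac12h\cdot\mathcal D^{-1}h)$. To second order the free energy of the source is $2\pi^2\Gamma(J)$, with
$$
\Gamma(J)=\operatorname{Var}(h\cdot J).\tag{2.3}
$$
Fix a smooth function $f\neq0$ supported in the unit disc, and put $f_R(x)=f(x/R)$ and $\mathcal E=\int|\nabla f|^2$. We define
$$
K_+=\limsup_{R\to\infty}\,\limsup_{L\to\infty}\ \Gamma(\Delta f_R)/\mathcal E,\tag{2.4}
$$
and $K_-$ in the same way with lower limits. Without vortices both would equal $\kappa_0$. For lattice functions, $|\cdot|^2$ denotes the sum of squares over sites or bonds.

We need four known inequalities. Let $X$ have weight $e^{-Q(X)/2}$ on a closed subgroup of $\mathbb R^d$, where $Q$ is a positive definite quadratic form. Put $F(\xi)=\langle e^{2\pi i\xi\cdot X}\rangle$, so that $0<F\le1$.

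* **(I)** $F(\xi+\zeta)F(\xi-\zeta)\ge F(\xi)^2F(\zeta)^2$.
* **(II)** $\partial_t^2\ln F(\xi+t\zeta)\ge-4\pi^2\operatorname{Var}(\zeta\cdot X)$. In particular $F(\zeta)\ge e^{-2\pi^2\operatorname{Var}(\zeta\cdot X)}$.
* **(III)** Increasing $Q$, or passing to a closed subgroup, increases $F$ and decreases the variances of linear observables.
* **(IV)** The Laplace transform and variance of $\zeta\cdot X$ are at most their values for the unconstrained Gaussian.

Inequality (I) is Theorem 2.1 of Regev and Stephens-Davidowitz [11], applied to the dual lattice; real directions are limits of fine lattices. Expanding it in $\zeta$ gives (II). It also gives $F(\xi+\zeta)+F(\xi-\zeta)\ge2F(\xi)F(\zeta)$. Averaging this over the Fourier transform of the added Gaussian factor or constraint proves (III). For (IV), complete the square and note that, by Poisson summation, a shifted Gaussian sum is at most the centred one.

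We also use (III) to compare a connected system with one cut into pieces, for observables invariant under separate integer shifts of the pieces. To justify this, give the relative shifts a Gaussian weight and let its width tend to infinity.

By (2.2) and (III), $K_\pm$ are nondecreasing in $N$ and in $b$. For $b=0$ we have $\mathcal D=\kappa G_M$, so (IV) gives $\Gamma(\Delta f_R)=O(R^{-2})$ at every $N$. Confinement in that case was studied rigorously in [12]. From now on $b>0$.

## 3 Long-distance properties of the vortex phase

Here we adapt the Nelson–Kosterlitz rule to our model and evaluate the stiffness of a finite cell. The strategy of combining free boxes, Gaussian inequalities and the entropy of one vortex also appears in [9,13].

### 3.1 Stiffness of a finite cell

The law of $h$ is obtained by integrating over a real field $\psi$ with the local action
$$
\frac1{2\kappa}|\nabla h|^2+\frac1{2\mu}|\nabla\psi|^2+\frac1{2\beta}|h-\psi|^2 .\tag{3.1}
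$$
Divide each bond into two halves with doubled coefficients, and give both fields real values at the midpoint. This does not change the law at the sites.

A *cell* consists of $\ell\times\ell$ sites with all their half-bonds, with free boundary conditions. Let $Y_R,Y_L,Y_T,Y_B$ be the averages of
$$
\bar h=\kappa_0(h/\kappa+\psi/\mu)
$$
over the outer midpoints of its right, left, top and bottom faces. The two coefficients in $\bar h$ add up to one. Define
$$
K_\ell=\operatorname{Var}(Y_R-Y_L),\qquad F_\ell(\xi)=\langle e^{2\pi i\xi\cdot Y}\rangle .
$$
Here $\xi\in\mathbb R^4$ has an integer sum, which we call its charge.

A cell of side $P\ell$ is obtained from $P^2$ independent cells by identifying midpoints. Its $Y_R-Y_L$ is $1/P$ times the sum of theirs. Hence (III) gives the first of the inequalities
$$
K_{P\ell}\le K_\ell,\qquad K_+\le K_\ell .\tag{3.2}
$$
For the second, write $h\cdot\Delta f_R=\nabla h\cdot\nabla f_R$. Replace $h$ by $\bar h$, and $\nabla f_R$ by a constant vector in each cell. By (IV) the errors have variance $O(\ell^2/R^2)$. Now cut out the cells that meet the support. The resulting variance tends to $K_\ell\mathcal E$.

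We shall use an elementary fact about flows:

$(*)$ *On a $P\times P$ square, boundary fluxes of size $O(1/P)$ with zero sum extend to a divergence-free flow of size $O(1/P)$.*

To see this, spread the flux entering each row evenly along that row, and do the same for columns. The remaining source is a function of the row plus a function of the column. Both are $O(P^{-2})$ and can be taken to have zero mean. Remove them by flows along the columns and rows respectively.

Such a flow expresses a difference $Y_i-Y_j$ as a combination of gradients with bounded sum of squared coefficients. By (IV), all moments of these differences are bounded uniformly in $\ell$.

### 3.2 A recursion inequality for the vortex fugacity

We prove the following criterion:
$$
K_{\ell_0}<2/\pi\ \text{ for some }\ell_0\quad\Longrightarrow\quad K_+=0.\tag{3.3}
$$
Let $\ell$ run through $2^i\ell_0$, so that $K_\ell$ decreases to a limit $K$. By (3.2) it suffices to rule out $0<K<2/\pi$. Assume that $K$ lies in this range.

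Arrange $P^2$ cells in a square. Instead of identifying midpoints, couple adjacent faces by $\exp[-(Y-Y')^2/2\sigma]$, with $\sigma>0$ fixed. The full cell of side $P\ell$ is a subgroup of this system.

Fourier transforming the couplings introduces a real flux $j$ across each inner face. Let $\xi_v(j)$ list the four fluxes leaving the cell $v$. Summation over relative integer shifts forces each $\xi_v$ to have an integer charge. The flows have weight
$$
\Phi(j)=e^{-2\pi^2\sigma|j_{\rm inner}|^2}\prod_vF_\ell(\xi_v(j)).\tag{3.4}
$$
For each assignment of charges we integrate over a translate of the space of divergence-free inner flows. The outer fluxes are zero in the partition function. Prescribing other values gives the characteristic function of the outer faces.

**Step 1: $F_\ell(\xi)\to0$ whenever $\xi$ has nonzero charge.** Suppose this fails at a point of charge $n\ne0$. By the moment bounds, along a subsequence $F_\ell$ converges with its derivatives, locally uniformly on the planes of charge $0,\pm n$, to a limit $F$ that is positive at that point. By (II), $F>0$ at charge zero. By (I), $F>0$ on all three planes.

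Take $P=4$, and let $\partial$ be the derivative along $e_R-e_L$. Compute the variance of $\sum_v(Y_R-Y_L)_v$ from (3.4) by differentiating twice. By (III) it is at least $16K_{4\ell}$. Thus
$$
\Big\langle\sum_v\big[\partial^2\ln F_\ell(\xi_v)+4\pi^2K_\ell\big]+\Big[\sum_v\partial\ln F_\ell(\xi_v)\Big]^2\Big\rangle_\Phi
\le64\pi^2(K_\ell-K_{4\ell})\to0 .
$$
Every term on the left is nonnegative by (II), and the total mass of $\Phi$ is bounded. Fatou's lemma and continuity give, for every flow with charges in $\{0,\pm n\}$ and no outer flux,
$$
\partial^2\ln F(\xi_v)=-4\pi^2K,\qquad\sum_v\partial\ln F(\xi_v)=0.\tag{3.5}
$$
An interior cell can carry any $\xi$ of charge $n$. The first identity therefore holds on that whole plane.

By reflection symmetry $\partial\ln F$ vanishes at $\frac n2(e_R+e_L)$. Hence $\partial\ln F(ne_R)=-2\pi^2Kn$. Reflection combined with $\xi\to-\xi$ gives the same value at $-ne_L$. Now take the flow consisting of a flux $n$ across one vertical inner face. It contradicts the second identity in (3.5).

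**Step 2: the fugacity grows.** Put $y_\ell=F_\ell(\frac14,\frac14,\frac14,\frac14)>0$, and fix $P$, a large power of two. By (III), $y_{P\ell}$ is at least the integral of $\Phi$ with outer fluxes $1/(4P)$, divided by its integral with outer fluxes zero.

Let $I_0$ be the part of the denominator in which every cell is neutral. By (II) it is bounded below uniformly in $\ell$. The rest tends to zero by Step 1 and dominated convergence. The denominator is therefore at most $2I_0$ for large $\ell$.

In the numerator keep only the terms in which one of the $P^2/4$ central cells, $v$, has charge one and all others are neutral. Let $j_v$ be any such flow and $j$ a divergence-free inner flow. By (I),
$$
\Phi(j_v+j)+\Phi(j_v-j)\ge2\Phi(j_v)\Phi(j).
$$
Each retained term is thus at least $\Phi(j_v)I_0$.

To choose $j_v$, regard the cells as unit squares and start with the fluxes of $(x-v)/(2\pi|x-v|^2)$. Correct the outer fluxes by $(*)$. Add circulations of size $O(1/P)$ around the corners of $v$, so that the four fluxes leaving $v$ remain $\frac14$. Then
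$$
|j_v|^2\le\frac1{2\pi}\ln P+C .
$$
In any other cell, at distance $r$ from $v$, write
$$
\xi=a(e_R-e_L)+a'(e_T-e_B)+a''(e_R+e_L-e_T-e_B).
$$
By symmetry $\operatorname{Var}(\xi\cdot Y)=K_\ell(a^2+a'^2)+O(a''^2)$. The sum of $a^2+a'^2$ over cells is at most $|j_v|^2$. Since $a''=O(r^{-2}+P^{-1})$, the sum of $a''^2$ is bounded. Using (II) we obtain, for large $\ell$,
$$
y_{P\ell}\ge c\,P^{\,2-\pi(K_\ell+\sigma)}\,y_\ell,\tag{3.6}
$$
with $c>0$ independent of $P$ and $\ell$.

Choose $\sigma$ so that $\pi(K_{\ell_0}+\sigma)<2$, and then take $P$ large. We get $y_{P\ell}\ge2y_\ell$ for all large $\ell$, which is impossible because $0<y_\ell\le1$. This proves (3.3).

### 3.3 Evaluation of the stiffness

If $h$ were real valued, the response of (3.1) to the source $Y_R-Y_L$ would be $h=\psi=\kappa_0x_1/\ell$, and $K_\ell$ would equal $\kappa_0$. Poisson summation therefore gives the exact formula
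$$
K_\ell=\kappa_0-\frac{4\pi^2\kappa_0^2}{\ell^2}\Big\langle\Big(\sum_xq_xx_1\Big)^2\Big\rangle .\tag{3.7}
$$
The average is in the neutral gas (2.2), with the free-boundary Laplacian of the cell.

In particular $K_2<\kappa_0$. Thus $K_2<2/\pi$ at $N=N_0$, and by continuity also slightly above $N_0$. By (3.3), $N_c>N_0$ for all $b$ and $e$.

Next put $N/N_0-1=(1-\epsilon)16\pi w_2$, that is $\kappa_0=2/\pi+32(1-\epsilon)w_2$. Take $\ell=\lceil1/b\rceil$ and let $b\to0$. Since $\mathcal D\ge\kappa_1/(8+M^2)$, the partition function of the gas is at most $(1+e^{-c/b})^{\ell^2}=1+o(1)$.

Consider a dipole $q$ at distance at least $\sqrt\ell$ from the boundary. The effective resistance of its bond tends to the infinite-lattice value, so $q\cdot\Delta^{-1}q=\frac12+o(1)$. Also $q\cdot G_Mq=\frac g2+O(e^{-c\sqrt\ell})$. Its weight is therefore $w_2(1+o(1))$.

There are $2\ell^2(1-o(1))$ such horizontal dipoles. Keeping only these in the positive average in (3.7), we find
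$$
K_\ell\le\kappa_0-32w_2(1-o(1))<2/\pi .
$$
With (3.3), this proves the lower bound in (1.4).

## 4 Long-distance properties of the KT phase

By monotonicity it suffices to take $N/N_0-1$ equal to the right-hand side of (1.4). Then
$$
\kappa_0=\frac2\pi+32(1+\epsilon)w_2+\frac2\pi w_1^{1-\epsilon}.\tag{4.1}
$$
Throughout this section $b$ is small and $L\gg R\gg b^{-3}$. Constants $C,c>0$ depend only on $e$, $\epsilon$ and $f$.

### 4.1 A s-G system with the dipoles kept explicitly

For a small fixed $m>0$ write
$$
\mathcal D=T^{-1}+(\kappa_0G_m+\kappa_1G_M),\qquad T=(\Delta+\Delta^2/m^2)/\kappa_0 .
$$
In the bracket, delete the matrix elements at distance greater than $1/b$. Subtract from the diagonal the sum of the elements deleted in one row, which is $O(e^{-c/b})$. The resulting kernel $D$ is positive definite, and $\mathcal D\ge T^{-1}+D$.

By (III) it suffices to bound $\Gamma$ from below with $T^{-1}+D$ in place of $\mathcal D$. Introduce a real field $\phi$ with joint weight
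$$
\exp\Big[-\tfrac12\phi\cdot T\phi-\tfrac12(h-\phi)\cdot D^{-1}(h-\phi)\Big],
$$
modulo common integer shifts. By (IV), $(h-\phi)\cdot\Delta f_R$ has variance tending to zero as $R\to\infty$. We may therefore replace $h$ by $\phi$ in (2.3).

Summation over $h$ gives the factor
$$
W(\phi)=\sum_q\exp(-2\pi^2q\cdot Dq+2\pi iq\cdot\phi).
$$
Let $\tilde w$ be the weight of a dipole in this sum. For a dipole, $q\cdot G_mq\to\frac12$ as $m\to0$. We can thus fix $m$ so that $\tilde w\le(1+\epsilon/2)w_2$.

In Appendix A we show that the density of $\phi$ is proportional to $\exp(-U+\sum_XV_X)$, with
$$
U(\phi)=\frac12\phi\cdot T\phi-2\tilde w\sum_{\rm bonds}\cos(2\pi\nabla\phi),\qquad
\sum_{X\ni x}e^{|X|}\|V_X\|_\infty\le\eta .\tag{4.2}
$$
Each $X$ is a set of $|X|$ sites, connected by steps of length at most $1/b$. The real continuous function $V_X$ depends only on the field in $X$ and is invariant under $\phi\to\phi+1$. The number $\eta$ satisfies $e^{-C/b}\le\eta\le e^{-c/b}(w_2+w_1^{1-\epsilon})$.

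Define $K_*$ and $\delta$ by
$$
1/K_*=1/\kappa_0+8\pi^2\tilde w,\qquad\pi K_*=2+\delta .
$$
From (4.1), $c(w_2+w_1^{1-\epsilon})\le\delta\le1$. Consequently
$$
\eta\le Ce^{-c/b}\delta.\tag{4.3}
$$

### 4.2 Construction of recursion equations

Put $r_k=100^kb^{-3}$, and let $B(x,r)$ be the disc of radius $r$ about $x$. We construct random fields $\phi_0=\phi,\phi_1,\ldots$ together with a discrete random history. The use of positive mixtures, and of shifts constant on neutral clusters, goes back to [5]. The geometry is suggested by the ball construction for Ginzburg–Landau vortices [14].

**The state at scale $k$.** The history determines a set $\omega_k$ of objects. Given the history, the density of $\phi_k$ is proportional to $e^{-U}$ times positive continuous factors, each invariant under $\phi\to\phi+1$. There are three kinds of object.

* A *compound* object has a centre $x$. There is one factor for each connected component of the union of the discs $B(x,20r_k)$ of compound objects. It depends only on the field in that component.
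* A *neutral* object $(x,j)$ has a label $j<k$ and a *core* $B(x,20r_j)$. Its factor $H$ depends only on differences of the field in the core.
* A *charged* object $(x,j)$ also has a label $j<k$ and a core. Its factor is $H(1+\tau)$, with $H$ as before. The function $\tau$ depends on the field in $B(x,r_k)$ and satisfies
$$
\tau=\sum_{n\ne0}\tau_n,\qquad\tau_n(\phi+\xi)=e^{2\pi in\xi}\tau_n(\phi)\quad(\xi\in\mathbb R),\qquad
\|\tau\|\equiv\sum_n\|\tau_n\|_\infty\le\frac12 .\tag{4.4}
$$

Compound and charged objects are called *active*; they have distinct centres. Every core $(x,j)$ comes with a *cut-off* $\theta$. This function takes values in $[0,1]$, equals one on the core, vanishes outside $B(x,r_{j+1}-4)$, and satisfies $|\nabla\theta|^2\le5$. It is constant on every other core with label at most $j$.

**The initial state.** Given $\phi$, select the sets $X$ independently, with probabilities
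$$
1-e^{-V_X-2\|V_X\|_\infty}\le3\|V_X\|_\infty .
$$
Given the selection, the density is proportional to $e^{-U}\prod_{\rm selected}(e^{V_X+2\|V_X\|_\infty}-1)$.

For each $X$ fix a maximal $r_0$-separated subset $X^*$. Place compound objects at the points of $X^*$ for all selected $X$. This gives a state of the required form.

The connectivity of $X$ implies $|X^*|\le1+3b^2|X|$. With $c_0=3\eta$, the bound (4.2) and $\eta\ge e^{-C/b}$ give
$$
\sum_{X\ni x}3\|V_X\|_\infty\,c_0^{-|X^*|}\le1 .
$$
It follows that a set $S$ of sites is fully occupied with probability at most $c_0^{|S|}$. Indeed, at fixed $\phi$, sum over a selected $X$ whose $X^*$ contains a given point of $S$, and apply induction to $S\setminus X^*$.

**One step.** Two active objects are *close* if their centres are within $4r_{k+1}$. An active object close to no other is *isolated*. The step has three operations.

*(a) Merging.* Choose by a fixed rule a maximal family of disjoint close pairs. Delete all non-isolated active objects, and place a new compound object at the first centre of each chosen pair. Every deleted centre is within $8r_{k+1}$ of a new one. Thus all their factors can be assigned to the new compound discs.

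*(b) Absorption.* For an isolated object at $x$, define
$$
s_x=\sum(r_j/r_k)^2,
$$
where the sum runs over neutral objects $(z,j)$ with $|z-x|\le2r_{k+1}$. Let $s_0$ be a small constant, fixed below.

With probability $\min(1,s_x/s_0)$, choose one of these neutral objects, in proportion to its term in $s_x$. Replace it and the isolated object by a compound object at $x$ carrying both factors. These choices are independent of the field and of each other. No neutral object is available to two isolated objects.

*(c) Growth.* Every remaining isolated object has $s_x<s_0$. Put $\rho=r_k$ if it is charged and $\rho=20r_k$ if it is compound, and let $\Lambda=\ln(r_{k+1}/\rho)$.

Let $u_0$ be one on $B(x,\rho)$, zero outside $B(x,r_{k+1}-4)$, and linear in the logarithm of the radius in between. Comparing sums with integrals gives
$$
|\nabla u_0|^2=2\pi/\Lambda+O(1/r_k),\qquad|\Delta u_0|^2+\sum(\nabla u_0)^4=O(1/r_k).
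$$
Appendix B modifies $u_0$ in the annulus to a function $u$, with $0\le u\le1$, that is constant on all neutral cores. Its bounds, together with $\Delta\le8$, give
$$
|\nabla u|^2\le\frac{2\pi}\Lambda+C\Big(\frac1{r_k}+s_x\Big),\qquad
|\Delta u|^2+\sum(\nabla u)^4\le C\Big(\frac1{r_k}+s_x\Big).\tag{4.5}
$$

Along the line $\phi+\xi u$, only $U$ and the factor of the object at $x$ vary. We move the field along this line, drawing $\xi$ with density proportional to $e^{-U(\phi+\xi u)}$. The effect on the law is to replace that factor by its average along the line with weight $e^{-U}$. Different growing objects do not interact through $U$, so they can be treated simultaneously.

The averaging multiplies the $n$th harmonic of the factor by
$$
\nu_n(\phi)=\frac{\int d\xi\,e^{2\pi in\xi}e^{-U(\phi+\xi u)}}{\int d\xi\,e^{-U(\phi+\xi u)}} .
$$
This function depends only on differences of the field in $B(x,r_{k+1})$. Following McBryan and Spencer [15], shift the contour by $it\,\operatorname{sgn}n$. We get
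$$
|\nu_n|\le\exp\Big\{-2\pi|n|t+\frac{t^2}2u\cdot Tu+2\tilde w\sum\big[\cosh(2\pi t\nabla u)-1\big]\Big\}.
$$
For bounded $t$, the last two terms are at most $t^2|\nabla u|^2/(2K_*)+C|\Delta u|^2+C\sum(\nabla u)^4$. Taking $t=K_*\Lambda$ and using (4.5), we obtain
$$
|\nu_n|\le(\rho/r_{k+1})^{(2|n|-1)(2+\delta)}\,e^{C_1(1/r_k+s_x)}.\tag{4.6}
$$
Fix $s_0\le1/C_1$ so small that the last exponential is at most $2$ and (4.5) gives $|\nabla u|^2\le5$. The latter is possible since $2\pi/\ln5<4$.

If the object is compound, let $H$ be the average of its factor over constant shifts. By positivity, every harmonic of the factor is bounded in modulus by $H$. After growth the factor is therefore $H(1+\tau)$, with
$$
\|\tau\|\le4\sum_{n\ge1}5^{-2(2n-1)}<\tfrac12 .
$$
The object becomes the charged object $(x,k)$, with cut-off $u$. This cut-off is constant on neutral cores by construction. By isolation it vanishes on the cores of the other charged objects, old or new.

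If the object is charged, growth replaces $\tau$ by a function $\tilde\tau$ with $\|\tilde\tau\|\le\lambda_x/2$, where
$$
\lambda_x=100^{-2-\delta}e^{C_1(1/r_k+s_x)}.
$$
We use the positive decomposition
$$
1+\tilde\tau=(1-\lambda_x)+\lambda_x(1+\tau'),\qquad\tau'=\tilde\tau/\lambda_x .\tag{4.7}
$$
With probability $\lambda_x(1+\tau')/(1+\tilde\tau)$ the object stays charged, with $\tau'$ in place of $\tau$. Otherwise it becomes neutral. In both cases it keeps its core, its cut-off and $H$. This completes the state at scale $k+1$.

**Densities of objects.** For a set $S$ of objects put
$$
\Pi_k(S)=\Big\langle\mathbf 1(S\subset\omega_k)\prod_{\text{charged objects in }S}(1+\tau)^{-1}\Big\rangle .
$$
We claim that $\Pi_k(S)$ is bounded by a product with one number per object: $c_k$ for a compound object, $p_{k,j}$ for a charged object of label $j$, and $d_{k,j}$ for a neutral one. These numbers start from $c_0=3\eta$, with $p_{k,j}=d_{k,j}=0$ for $j\ge k$, and obey
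$$
\begin{aligned}
p_{k+1,j}&=\lambda_kp_{k,j}\quad(j<k),\qquad p_{k+1,k}=2c_k,\\
d_{k+1,j}&=d_{k,j}+\tfrac32p_{k,j},\\
c_{k+1}&=C\,l_k\Big(r_k^2l_k+\sum_jr_j^2d_{k,j}\Big).
\end{aligned}\tag{4.8}
$$
Here $\lambda_k=100^{-2-\delta}e^{C_1/r_k}$ and $l_k=c_k+\sum_jp_{k,j}$.

To prove the claim, note that each new object has one or two parents: an old object at the same centre, a chosen pair in (a), or the two objects in (b). Distinct objects have disjoint sets of parents. We sum over the possible parents.

Consider first the objects that stay charged. Condition on the history, on the choices in (b), and on the field modulo the growth directions. Different growing objects are then independent. For each charged one, (4.7) gives
$$
\Big\langle\frac{\mathbf 1(\text{stays charged})}{1+\tau'}\Big\rangle=\frac{\lambda_x}{1+\tilde\tau}
=\lambda_x\Big\langle\frac1{1+\tau(\phi_k)}\Big\rangle .
$$
The last equality holds because the old field has density proportional to $e^{-U}(1+\tau)$ on its line. Averaging over (b) supplies the probability $1-s_x/s_0$ of reaching the growth operation. By the choice of $s_0$,
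$$
(1-s_x/s_0)\lambda_x\le\lambda_k .
$$
Thus the surrounding cores cause no loss in the first equation of (4.8).

For all other transitions, $\frac12\le1+\tau\le\frac32$ suffices. Removing the weight of a newly charged object costs a factor $2$. Inserting the weight of a charged parent costs $\frac32$. A second parent has at most $Cr_k^2$ positions, and a specified absorption has probability at most $(r_j/r_k)^2/s_0$. These bounds give the remaining terms of (4.8) and complete the induction.

### 4.3 Solutions of recursion equations

Put $a_k=r_k^2l_k$ and $\Sigma_k=\sum_{j\le k}r_j^2c_j$. Since $\lambda_k\le\frac12$ and $\sum_k1/r_k$ is bounded, the first two lines of (4.8) give
$$
d_{k,j}\le6c_j,\qquad a_k\le C\sum_{j\le k}100^{-\delta(k-j)}r_j^2c_j .
$$
Hence $a_k\le C\Sigma_k$ and $\sum_{i\le k}a_i\le C\Sigma_k/\delta$. The third line gives $r_{k+1}^2c_{k+1}\le Ca_k\Sigma_k$, so
$$
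\Sigma_{k+1}\le\Sigma_0+C\Sigma_k^2/\delta .
$$
By (4.3), $\Sigma_0/\delta=3b^{-6}\eta/\delta$ tends to zero with $b$. Induction therefore yields
$$
\Sigma_k\le2\Sigma_0\ \text{ for all }k,\qquad\sum_ka_k\le C\Sigma_0/\delta\longrightarrow0\quad(b\to0).\tag{4.9}
$$

It remains to bound the variance of $\phi_0\cdot J$, where $J=\Delta f_R$. Stop the process at the scale $k$ with $r_k\le R<r_{k+1}$. Below, $o(1)$ refers to $b\to0$, uniformly for $L\gg R\gg b^{-3}$.

First, the process hardly changes the observable. Along a growth line we have $c\le\partial_\xi^2U\le C$. The lower bound holds because $\tilde w$ is small and $u$ falls from one to zero along at least $r_k$ rows, within $100r_k$ bonds on each.

The new position on the line is therefore at bounded mean distance from the minimum of $U$. So is the old position. Indeed, its density differs by a periodic factor, which drops out on conditioning on the fractional part of $\xi$.

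At step $i<k$, the expected number of growing objects with $u\cdot J\ne0$ is at most $CR^2l_i$. Each has $|u\cdot J|\le Cr_i^2/R^2$. Thus
$$
\big\langle|\phi_k\cdot J-\phi_0\cdot J|\big\rangle\le C\sum_ia_i=o(1).\tag{4.10}
$$

Second, the final field fluctuates almost freely. By (4.9) and Markov's inequality, the following hold with probability $1-o(1)$:

* no active object lies within $30R$ of the origin;
* the neutral objects within $3R$ satisfy $\sum(r_j/R)^2\le\Sigma_0^{1/2}$.

On this event, Appendix B gives a function $u$ supported in $B(0,2R)$ and constant on all neutral cores, with $|\nabla(u-f_R)|^2=o(1)$. Every factor is constant along $\phi+\xi u$, so the conditional density on this line is proportional to $e^{-U}$. Uniformly in the field,
$$
\partial_\xi^2U=\frac\pi2\mathcal E+o(1),\qquad u\cdot J=\mathcal E+o(1).
$$
The conditional law of $\phi_k\cdot J$ is thus within $o(1)$, in total variation, of a translate of a centred Gaussian $Z$ of variance $2\mathcal E/\pi$.

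For fixed $t$, translating $Z$ cannot decrease $\langle\min(Z^2,t^2)\rangle$. The function $\min(x^2,t^2)$ is bounded and Lipschitz, so (4.10) gives
$$
\langle(\phi_0\cdot J)^2\rangle\ge\langle\min(Z^2,t^2)\rangle-o(1).
$$
Choose $t$ large and then $b$ small. We obtain $K_-\ge2/\pi-\epsilon$, and with it the upper bound in (1.4).

## 5 Summary and concluding remarks

Sects. 3 and 4 prove part (ii) of the theorem and the inequality $N_c>N_0$. Monotonicity in $N$ gives $K_+=0$ for all $N<N_c$. Since $N_c$ is nonincreasing in $b$ and finite for small $b$, it is finite for every $b>0$. This completes (i).

The hypothesis of (iii) says that $G>g/2$. For small $\epsilon$ it makes $w_1^{1-\epsilon}$ exponentially smaller than $w_2$, so (1.4) implies (1.5). To check the stated range of $e$, use the complete elliptic integral $\mathbf K$:
$$
G=\frac{2\mathbf K(k)}{\pi(4+M^2)},\qquad k=\frac4{4+M^2},\qquad
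\mathbf K(k)\ge\ln\frac4{\sqrt{1-k^2}}\ge\frac12\ln\frac{32}{M^2}.
$$
Thus $(2+M^2)G>1$ whenever $M^2<32\exp(-2\pi)=0.0597\ldots$. At $b=0$ this includes $e\le0.4$.

The transition proposed in [2] is therefore present at $y=1$, and its estimated position (1.2) is exact to all orders in $b$. Within the exponentially narrow window (1.4) the stiffness rises from zero to at least $2/\pi-\epsilon$. At weak gauge coupling, the leading displacement comes from the short-ranged vortex attraction, which was neglected in Appendix B of [2].

These results concern the lattice action (2.1) with the couplings (1.1). The constants in (1.5) depend on this regularization. We have not included the $1/N$ corrections to the couplings, which would be needed to locate a transition of the fermionic theory with the same accuracy. Below $N_c$ we have proved perfect screening, but not exponential clustering. When the hypothesis of (iii) fails, (1.4) remains valid but its two sides do not match.

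## Appendix A. Evaluation of vortex clusters

**Energies.** A dipole has energy $\gamma\cdot G_M\gamma=g/2$. We claim that every other nonzero integer configuration satisfies
$$
\gamma\cdot G_M\gamma\ge E_*\equiv\min(G,\ g/2+a),\tag{A.1}
$$
for some $a>0$ depending continuously on $M>0$. The argument also applies on large tori, whose Green functions converge to those of the plane.

Since $G\ge1/(4+M^2)$, we have $g/2\le2/(4+M^2)$. If $|\gamma|^2\ge4$, the bound $G_M\ge1/(8+M^2)$ gives energy at least $4/(8+M^2)$, which is strictly larger. There remain configurations of at most three unit charges.

* If all signs agree, positivity of $G_M(x)$ gives energy at least $G$.
* For two opposite charges at a separation $x$ beyond nearest neighbours, the maximum principle gives $G_M(x)\le4G_M(e_1)/(4+M^2)$, where $e_1$ is a unit vector. Their energy exceeds $g/2=2[G-G_M(e_1)]$ by a fixed amount.
* For charges $-1,1,1$ at $0,x,z$, the energy is $3G+2G_M(x-z)-2G_M(x)-2G_M(z)$. The strong Markov property of the killed random walk gives $G\,G_M(x-z)\ge G_M(x)G_M(z)$. Together with $[G-G_M(x)][G-G_M(z)]\ge0$, this makes the energy at least $G$.

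This proves (A.1).

**Weights.** Choose a constant $\alpha$ such that, at $b=0$,
$$
\min\big(g/2,(1-\epsilon)G\big)<\alpha<\min(g,E_*).
$$
These inequalities persist with a fixed margin for small $b$. Put $\eta=\exp(-4\pi\alpha/b)$. It has the size stated after (4.2).

Write $\zeta(\gamma)=\exp(-2\pi^2\gamma\cdot D\gamma)$. Combine (A.1) with $G_M\ge1/(8+M^2)$, and use $D\ge\kappa_1G_M-o(1)$. We obtain
$$
\zeta(\gamma)\le e^{-c|\gamma|^2/b}\times
\begin{cases}\eta^{1/2}&\text{for a dipole},\\ \eta&\text{for any other }\gamma\neq0.\end{cases}\tag{A.2}
$$

**Expansion.** Decompose $q$ into components connected by steps of length at most $1/b$. Then $W$ is the partition function of polymers $\gamma$ with activities $\zeta(\gamma)e^{2\pi i\gamma\cdot\phi}$. Two polymers are incompatible if their supports are within $1/b$.

We use the Kotecký–Preiss theorem [16] in the following form. Suppose that activities $\zeta'\ge0$ satisfy, for every polymer $\gamma_0$,
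$$
\sum_{\gamma\text{ incompatible with }\gamma_0}\zeta'(\gamma)e^{|\gamma|^2}\le|\gamma_0|^2 .
$$
Then the cluster series for the logarithm converges absolutely for all activities bounded in modulus by $\zeta'$. The terms containing a polymer incompatible with $\gamma_0$ have total modulus at most $|\gamma_0|^2$.

At most $(C/b)^{4n}$ polymers with $|\gamma|^2=n$ come within $1/b$ of a given site. The hypothesis therefore holds for $\zeta'(\gamma)=e^{(1-c/b)|\gamma|^2}$ when $b$ is small.

The clusters consisting of one dipole give the cosine term in (4.2). Let $V_X$ be the sum of the other clusters with total support $X$. It is real, because reversing all charges conjugates each term.

Each such cluster contains either two dipoles or a polymer that is not a dipole. By (A.2), its modulus is at most $\eta e^{-|X|}$ times the modulus computed with $\zeta'$. Taking $\gamma_0$ to be a unit charge at $x$ proves the bound in (4.2).

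## Appendix B. Making a profile constant on the cores

Let $u_0$ have Lipschitz constant at most $C/r$. Consider a collection of neutral objects $(z,j)$ with $r_{j+1}\le r$, and put $s=\sum(r_j/r)^2$. For each object choose a value $v_z$ taken by $u_0$ in $B_z=B(z,r_{j+1})$. We construct a function $u$, constant on their cores, with
$$
|\nabla u|^2\le|\nabla u_0|^2+Cs,\qquad|\nabla(u-u_0)|^2\le Cs .\tag{B.1}
$$

Start with $u=u_0$, and treat the objects in order of increasing $j$. For the current object, with cut-off $\theta_z$, let $o_z=\max_{B_z}|u-v_z|$. At each site of $B_z$, replace $u$ by the nearest point of the interval
$$
\big[v_z-o_z(1-\theta_z),\ v_z+o_z(1-\theta_z)\big].
$$
This makes $u=v_z$ on the core and changes nothing where $\theta_z=0$. It preserves constancy on the cores already treated, since $\theta_z$ is constant on each of them.

At every stage, $u(x)$ lies in the convex hull of $u_0(x)$ and the values $v_z$ of the treated discs containing $x$. Because of the order of treatment, $o_z\le Cr_j/r$.

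On each bond, the new absolute gradient is at most the larger of the old one and that of $o_z\theta_z$. Hence the final function satisfies, bond by bond,
$$
(\nabla u)^2\le(\nabla u_0)^2+\sum_zo_z^2(\nabla\theta_z)^2 .
$$
Summing gives the first bound in (B.1). The second follows because $\nabla(u-u_0)$ vanishes outside the discs $B_z$, while the energy of $u_0$ inside them is at most $Cs$.

In subsect. 4.2 take $r=r_k$ and the objects counted in $s_x$. Put $v_z=1$ if $B_z$ meets the inner disc, $v_z=0$ if it meets the exterior of the outer disc, and $v_z=u_0(z)$ otherwise. The annulus is too wide for the first two cases to occur together. By the convex-hull property, $u$ keeps its values inside and outside the annulus.

In subsect. 4.3 take $r=R$, $u_0=f_R$, the neutral objects within $3R$, and $v_z=f_R(z)$. Then $u$ vanishes outside $B(0,2R)$. In both applications all other neutral cores lie where $u=0$.

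## References

[1] D. J. Gross and A. Neveu, Phys. Rev. D 10 (1974) 3235.

[2] H. Yamamoto, *Long-distance properties of frozen U(1) Higgs and axially U(1)-gauged four-Fermi models in 1+1 dimensions*, hep-th/9308064.

[3] J. M. Kosterlitz and D. J. Thouless, J. Phys. C 6 (1973) 1181.

[4] I. Nándori, S. Nagy, K. Sailer and U. D. Jentschura, *Renormalization-group analysis of layered sine-Gordon type models*, hep-th/0509100.

[5] J. Fröhlich and T. Spencer, Commun. Math. Phys. 81 (1981) 527.

[6] D. H. U. Marchetti and A. Klein, J. Stat. Phys. 64 (1991) 135.

[7] P. Falco, *Kosterlitz–Thouless transition line for the two dimensional Coulomb gas*, arXiv:1104.1974.

[8] R. Bauerschmidt, J. Park and P.-F. Rodriguez, Ann. Probab. 52 (2024) 1253, arXiv:2202.02286.

[9] OpenAI, *BKT universality for height and planar spin fields*, preprint, 24 September 2026, github.com/openai/math.

[10] D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. 39 (1977) 1201.

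[11] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. 31 (2017) 749.

[12] R. B. Israel and C. R. Nappi, Commun. Math. Phys. 64 (1979) 177.

[13] D. Bhattacharya, *The marginal sine-Gordon field theory*, arXiv:2611.29024.

[14] E. Sandier, J. Funct. Anal. 152 (1998) 379; R. L. Jerrard, SIAM J. Math. Anal. 30 (1999) 721.

[15] O. A. McBryan and T. Spencer, Commun. Math. Phys. 53 (1977) 299.

[16] R. Kotecký and D. Preiss, Commun. Math. Phys. 103 (1986) 491; D. Ueltschi, Moscow Math. J. 4 (2004) 511.
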